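# All-Order Renormalization of Nonassociative Field Theory on Non-Geometric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar field theory on the nonassociative phase space of a constant $R$-flux background beyond one loop. We find the phase of every planar diagram, for all interactions and dimensions, and show that the associator makes it depend on the loop momenta. For $\varphi^3$ theory on six-dimensional phase space we prove that the flux turns a marginal interaction into a super-renormalizable one. With a standard infrared term in the propagator, one quadratic counterterm, which stops at two loops, makes all planar and non-planar diagrams finite to all orders. The coupling needs no counterterm. The quadratic counterterm is local along the momentum directions and unavoidably non-local along configuration space.

---

Applying T-duality three times to a flat closed string background with constant $H$-flux leads to a frame with trivector flux $R$. This frame has no description as an ordinary spacetime, and its coordinates neither commute nor associate [1,2]. Its phase space can nevertheless be quantized. Mylonas, Schupp and Szabo constructed the corresponding nonassociative star product [3] and derived it from a cochain twist [4]; see [5] for the resulting differential geometry and classical field theories.

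Perturbative quantum field theory on this "$R$-space" was begun by Mylonas and Szabo [6]. They counted the bracketings of a $\varphi^n$ interaction (see also [7]) and refined the division of diagrams into planar and non-planar ones. They also computed the one-loop two-point function of $\varphi^4$ theory, which displays UV/IR mixing [8]. We know of no results on $R$-space beyond one loop. Other nonassociative models have been studied at low orders [9,10], but the all-order theorems known to us concern associative products. Moyal theories become renormalizable after adding an oscillator potential [11,12] or an infrared term [13], and UV/IR mixing can be avoided by braided quantization (see [14,15] for recent work). For the Moyal product, planar divergences remain at every loop order in these approaches.

Here we keep the ordinary path integral quantization of [6] and go to all orders. We first determine the phase of an arbitrary planar diagram. We then prove that the cubic theory in six dimensions is super-renormalizable for every non-zero flux, whereas at $R=0$ its planar two- and three-point functions diverge at every order. There are two mechanisms. The associator makes the planar vertex correction oscillate, and the deformed conservation law suppresses large loop momenta unless they are nearly parallel.

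Let $M=\mathbb R^d$, and let $\mathcal M=T^*M$ have coordinates $(x^i,p_i)$. The star product of [3,4] is

$$
f\star f'=\cdot\;\exp\Big[\tfrac{i\hbar}{2}\big(R^{ijk}p_k\,\partial_i\otimes\partial_j+\partial_i\otimes\tilde\partial^i-\tilde\partial^i\otimes\partial_i\big)\Big](f\otimes f') ,\tag{1}
$$

with $\hbar>0$, $\partial_i=\partial/\partial x^i$ and $\tilde\partial^i=\partial/\partial p_i$. Write $k=(\kappa,l)$ and $e_k=e^{i\kappa\cdot x+il\cdot p}$. We denote by $R(\kappa,\kappa')$ and $R(\kappa,\kappa',\kappa'')$ the contractions of $R^{ijk}$ with two and three vectors. Then

$$
e_k\star e_{k'}=e^{-\frac{i\hbar}{2}\sigma(k,k')}e_{k\circ k'},\qquad \sigma(k,k')=\kappa\cdot l'-l\cdot\kappa',\qquad k\circ k'=\big(\kappa+\kappa',\,l+l'-\tfrac\hbar2R(\kappa,\kappa')\big).\tag{2}
$$

The operation $\circ$ is a group law, with inverse $-k$, so all nonassociativity resides in the phase. Up to a factor $(2\pi)^{2d}$, the integral of three plane waves in either bracketing is the cyclically symmetric vertex

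$$
V(k_1,k_2,k_3)=\delta(\kappa_1+\kappa_2+\kappa_3)\;\delta\big(l_1+l_2+l_3-\tfrac\hbar2R(\kappa_1,\kappa_2)\big)\;e^{-\frac{i\hbar}{2}\sigma(k_1,k_2)} .\tag{3}
$$

Reversing the cyclic order amounts to $\hbar\to-\hbar$. An integrated bracketed $n$-fold product is a planar tree of such vertices whose inner lines have weight one; these trees are the Catalan classes of [6]. Every diagram of every $\varphi^n$ theory is therefore a trivalent ribbon graph built from (3).

Suppose that this graph is drawn in a disc, with its $N$ legs ending on the boundary. The conservation laws are solved by assigning a group element $\zeta=(q,y)$ to each region, and the momentum $(-\zeta)\circ\zeta'$ to the line separating $\zeta$ from $\zeta'$. At a vertex surrounded by $\zeta_1,\zeta_2,\zeta_3$, substitution in (2) gives

$$
\sigma(k_1,k_2)=\sigma(\zeta_1,\zeta_2)+\sigma(\zeta_2,\zeta_3)+\sigma(\zeta_3,\zeta_1)-\hbar R(q_1,q_2,q_3).
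$$

The $\sigma$ terms cancel between the two ends of each internal line. If $\zeta_1,\dots,\zeta_N$ now denote the boundary regions, with $\zeta_{N+1}=\zeta_1$, the phase of the diagram is

$$
\exp\Big(-\frac{i\hbar}{2}\sum_{j=1}^N\sigma(\zeta_j,\zeta_{j+1})\Big)\;\exp\Big(\frac{i\hbar^2}{2}\sum_{\text{vertices }v}R(q_{v1},q_{v2},q_{v3})\Big).\tag{4}
$$

At $R=0$ this is Filk's theorem [16], in the dual form given by Hawkins [17]. The new factor sums the flux through the cones over the dual triangles; the flux through a tetrahedron is the usual interpretation of the associator [18]. For the planar one-loop self-energy the two cones cancel. For the planar one-loop vertex correction, with loop momentum $(q,y)$ entering the vertex of $k_1$, the ratio of (4) to the bare phase is

$$
\exp\big(-\tfrac{i\hbar^2}{2}R(q,\kappa_1,\kappa_2)\big).\tag{5}
$$

Thus nonassociativity affects planar loops even in the cubic theory, which has only one class of vertices.

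A non-zero flux requires $d\ge3$, while ordinary power counting in $2d$ dimensions requires $n\le 2d/(d-1)$. This singles out $n=d=3$, to which we now specialize. Put $\frac\hbar2R^{ijk}=a\,\epsilon^{ijk}$ with $a\neq0$, and consider

$$
S=\int_{\mathcal M}d^3x\,d^3p\;\Big(\tfrac12\,\varphi\,\big(-\partial^2-\tilde\partial^2+m^2+b\,(-\partial^2)^{-1}\big)\varphi+\frac{g}{3!}\,(\varphi\star\varphi)\star\varphi\Big),\tag{6}
$$

with $m>0$ and $b\geq0$. For $b=0$ this is the cubic action of [6]. The $b$ term adapts the cure for UV/IR mixing of Gurau, Magnen, Rivasseau and Tanasa [13]. We use units with $m=1$, and set

$$
D(k)=k^2+1,\qquad\langle\kappa\rangle=\sqrt{\kappa^2+1},\qquad G(k)=\frac{e^{-D(k)/\Lambda^2}}{D(k)+b/\kappa^2},\tag{7}
$$

where $\Lambda$ is an ultraviolet cutoff. A subscript $0$ on $G$ or on a loop integral means $b=0$. Each vertex is averaged over its two cyclic orders, and for either order

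$$
|a|\,|\kappa_1\times\kappa_2|\le|l_1|+|l_2|+|l_3| .\tag{8}
$$

A tadpole is a part of a diagram that has no external leg and is attached by a single line. That line carries $\kappa=0$, so tadpoles vanish for $b>0$. For $b=0$ we omit them.

Two vertices joined by two lines form a *bubble*. A bubble or triangle is planar if all its legs lie on the same side of the loop. The planar bubble is

$$
\Sigma(k)=\int d^6\lambda\;G(\lambda)\,G(\lambda\circ k),\qquad \lambda=(q,y),\qquad\lambda\circ k=(q+\kappa,\;y+l-a\,q\times\kappa).
$$

For $b=0$ we introduce Schwinger parameters $s\alpha$ and $s(1-\alpha)$, and put $\beta=\alpha(1-\alpha)$. The Gaussian integrals over $y$ and then $q$ give

$$
\Sigma_0(k)=\pi^3\int_0^1\frac{d\alpha}{1+\beta a^2\kappa^2}\int_{s_0}^\infty\frac{ds}{s^2}\,e^{-s(1+\beta\kappa^2+X)},\qquad X=\beta\Big(l_\parallel^2+\frac{l_\perp^2}{1+\beta a^2\kappa^2}\Big).\tag{9}
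$$

Here $s_0^{-1}=\Lambda^2\min(\alpha,1-\alpha)$, and $l_\parallel$, $l_\perp$ are the components of $l$ along and across $\kappa$. An analogous integral for a Heisenberg-type associative product appears in [19].

Let $\mathsf T\Sigma_0$ be the second-order Taylor polynomial of (9) in $l$ at fixed $\kappa$. A *double bubble* is a planar bubble with one planar bubble inserted in one of its lines. We define

$$
\Sigma_r=\Sigma-\mathsf T\Sigma_0,\qquad \Xi(k)=\int d^6\lambda\;G(\lambda)^2\,\Sigma_r(\lambda)\,G(\lambda\circ k),\qquad\Xi_r(k)=\Xi(\kappa,l)-\Xi(\kappa,0).
$$

Other choices of cyclic orders, or of the line carrying the insertion, only change the signs of $\kappa$ and $l$. With $\gamma=g^2/\big(4(2\pi)^6\big)$, the planar bubbles and the double bubbles contribute $\gamma\Sigma$ and $2\gamma^2\Xi$ to the self-energy. We therefore add to (6) the counterterm

$$
S_{\rm ct}=\frac12\int\frac{d^6k}{(2\pi)^6}\;\hat\varphi(-k)\,\Big(\gamma\,\mathsf T\Sigma_0(k)+2\gamma^2\,\Xi(\kappa,0)\Big)\,\hat\varphi(k).\tag{10}
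$$

Our main result is the following.

*Let $a\ne0$ and $b>0$. At every order in $g$, every connected correlation function of $S+S_{\rm ct}$ converges as a tempered distribution when $\Lambda\to\infty$. Convergence holds for each diagram separately, of any genus, once it is combined with its counterterms. For $b=0$ the same is true of every tadpole-free diagram without non-planar bubbles. It is true of the other tadpole-free diagrams if the momenta $\kappa$ through their non-planar bubbles are kept away from zero.*

To prove this we first estimate the bubbles and triangles, and then show that what remains converges absolutely. Below, $C$ and $c$ are positive constants independent of $\Lambda$, of the momenta and of the scales introduced later. The exponent $\delta>0$ is arbitrarily small, and we absorb fixed multiples into it.

We begin with the subtracted bubble. We claim that it is holomorphic for $|{\rm Im}\,l|<\langle\kappa\rangle/4$, and that there

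$$
|\Sigma_r(k)|\le C\,D^{1+\delta}\,\langle\kappa\rangle^{-2},\tag{11}
$$

with $D$ evaluated at the real part of $l$. The subtraction replaces $e^{-sX}$ in (9) by $e^{-sX}-1+sX$. In the stated region $|X|\le\beta D$ and ${\rm Re}\,X\ge-(1+\beta\kappa^2)/16$, so

$$
|e^{-sX}-1+sX|\le C\,(s\beta D)^{1+\delta}\,e^{s(1+\beta\kappa^2)/16}.
$$

The $s$-integral is then at most $C\beta D^{1+\delta}$. Since $\beta/(1+\beta a^2\kappa^2)\le C\langle\kappa\rangle^{-2}$, this proves (11) for $b=0$.

For $b>0$ we must add $\Sigma-\Sigma_0$. Propagators are holomorphic for $|{\rm Im}\,l|\le\langle\kappa\rangle/2$, where they obey $|G|\le C/D$ and $|G-G_0|\le C/(\kappa^2D^2)$. For each $q$, route ${\rm Im}\,l$ through the line with the larger of $\langle q\rangle$ and $\langle q+\kappa\rangle$, which is at least $\langle\kappa\rangle/2$. By the rearrangement inequality,

$$
|\Sigma-\Sigma_0|\le C\int\frac{d^3q}{q^2}\int\frac{d^3y}{y^2\,(y^2+\langle q\rangle^2)^2}\le C .
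$$

As $D\ge\langle\kappa\rangle^2$, this completes the proof of (11).

For the double bubble, at real momenta, we claim that

$$
|\Xi_r(k)|\le C\,D^{1+\delta}\,\langle\kappa\rangle^{-5/2}.\tag{12}
$$

From $G\le D^{-1}$ and $|\nabla_lG|\le CD^{-3/2}$ we have

$$
|G(\kappa,y+l)-G(\kappa,y)|\le C|l|^{1/2}\big(D(\kappa,y+l)^{-5/4}+D(\kappa,y)^{-5/4}\big).
$$

We also have

$$
\int d^3y\;(y^2+m_1^2)^{-1+\delta}\big(|y-z|^2+m_2^2\big)^{-5/4}\le C\,(|z|+m_1+m_2)^{-3/2+2\delta},
$$

as one sees by setting any two of $z,m_1,m_2$ to zero, which increases the integral, and scaling. Together with (11), these give

$$
|\Xi_r|\le C|l|^{1/2}\sup_{l'}\int\frac{d^3q}{q^2}\,\big(|q|+\langle\kappa\rangle\big)^{-1+2\delta}\,\big(|q|+|a\,q\times\kappa-l'|\big)^{-1/2}.
$$

On a shell $r\le|q|\le2r$ the last factor integrates to at most $Cr^{5/2}\langle\kappa\rangle^{-1/2}$; use its first term if $|\kappa|\le1$, and its second term otherwise. Summing over dyadic $r$ gives $|\Xi_r|\le C|l|^{1/2}\langle\kappa\rangle^{-1+2\delta}$, which implies (12).

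Next we consider non-planar loops. At the $j$-th vertex of a loop the momentum changes to $\lambda\circ k_j$ or to $k_j\circ\lambda$; call these cases $o_j=+1$ and $o_j=-1$. Adding the same vector $z$ to $y$ on all lines of the loop preserves the conservation laws. It multiplies the phase by

$$
\exp\Big(\tfrac{i\hbar}{2}\,z\cdot\sum_jo_j\kappa_j\Big).\tag{13}
$$

For a non-planar bubble or triangle this equals $e^{\pm i\hbar z\cdot\kappa_f}$, where $f$ is one of the legs. At fixed $q$, let $\mu$ be the smallest value of $\langle\kappa\rangle$ among the lines of the loop. Shifting the $y$ contour by an imaginary vector along $\kappa_f$, of length just below $\mu/4$, produces a factor $e^{-c|\kappa_f|\mu}$ and preserves the bounds on $G$ and $\Sigma_r$.

Apply this to a non-planar bubble, either bare or with one subtracted planar bubble inserted in one line. Its conservation laws are $\kappa+\kappa'=0$ and $l+l'=\pm2a\,q\times\kappa$. By the Cauchy–Schwarz inequality its $y$-integral is at most $C\mu^{-1+\delta}e^{-c|\kappa|\mu}$, uniformly in $l$ and $l'$. The bubble therefore conserves $\kappa$ and translates $l$, and the translations are dominated by a positive measure of total mass

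$$
C\int d^3q\;\mu^{-1+\delta}e^{-c|\kappa|\mu}\le C\,|\kappa|^{-2-\delta}\,e^{-c|\kappa|/2}.\tag{14}
$$

The planar triangle with propagators $G_0$ is, by (5), the bare vertex multiplied by

$$
F=\int d^6\lambda\;e^{-i\omega\cdot q}\prod_{j=0}^2G_0\big(q+u_j,\;y+z_j-a\,q\times u_j\big),\qquad\omega=\hbar a\,\kappa_1\times\kappa_2 .
$$

Here $(u_j,z_j)$ runs through $0$, $k_1$ and $k_1\circ k_2$, so the differences $u_{ij}=u_i-u_j$ are the three external $\kappa$'s up to sign. Introduce Schwinger parameters $s\alpha_j$ with $\sum\alpha_j=1$, and put $\rho^2=\sum_{i<j}\alpha_i\alpha_ju_{ij}^2$. After the $y$-integration, the exponent is $-s(1+\rho^2)$ minus $s$ times a non-negative quadratic polynomial in $q$. Its quadratic part is

$$
q\cdot Aq=q^2+a^2\sum_{i<j}\alpha_i\alpha_j\,|q\times u_{ij}|^2 .
$$

We have $\|A\|\le1+a^2\rho^2$, and $\sqrt{\det A}\ge1+a^2\alpha_i\alpha_ju_{ij}^2$ for each pair $i<j$. The $q$-integration therefore gives

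$$
|F|\le\pi^3\int\frac{d^2\alpha}{\sqrt{\det A}}\int_0^\infty\frac{ds}{s}\,\exp\Big(-s(1+\rho^2)-\frac{\omega^2}{4s(1+a^2\rho^2)}\Big)\le C\,\frac{K_0\big(c\,|\kappa_1\times\kappa_2|\big)}{\max_j\langle\kappa_j\rangle^{2-\delta}},\tag{15}
$$

where $K_0$ is the modified Bessel function. The logarithmic divergence that renormalizes the coupling at $R=0$ has become an integrable singularity at collinear momenta. This is UV/IR mixing inside the planar sector.

We now turn to a general connected tadpole-free diagram with at least two external lines. A *block* is a planar bubble, a double bubble, or a non-planar bubble of the kind covered by (14).

Suppose that the vertex sets $B,B'$ of two one-particle irreducible subgraphs meet, with neither containing the other. At least two lines join $B\cap B'$ to each of $B\setminus B'$ and $B'\setminus B$. The numbers of legs thus obey

$$
2\le N(B\cup B')\le N(B)+N(B')-4 .
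$$

It follows that maximal blocks are disjoint from one another and from all triangles. Triangles are disjoint except for pairs sharing a line, and such a pair forms the two-loop self-energy called the *kite*. Since blocks do not overlap, the effect of (10) is precisely to replace $\Sigma$ by $\Sigma_r$ and $\Xi$ by $\Xi_r$ wherever they occur.

On each side of each triangle write $G=G_0-\chi G_0$, where $\chi=b/(b+\kappa^2D)\le C\min(1,\kappa^{-2})$, and expand. In each term we integrate out the planar triangles that contain no $\chi$, choosing just one if a kite has two of them. They become *marked* vertices, which still satisfy (8).

Each triangle disjoint from the integrated ones acquires, after splitting into finitely many terms, a *damping factor*

$$
\min\big(1,\;|\kappa_e|^{-1}|\kappa_f|^{-1}\big),\tag{16}
$$

where $e$ is a side and $f$ is a side or a leg. If the triangle contains a $\chi$, this holds with $f=e$. Otherwise it is non-planar, and (16) follows from the contour shift in (13). The two shifts in a kite can be made together, since the imaginary part on the common line stays below $\langle\kappa\rangle/2$.

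Finally, regard each chain of propagators and maximal blocks as a single line. This defines a trivalent *reduced diagram*, to which we assign *weights* as follows:

- a planar bubble gives its line the weight $\langle\kappa\rangle^{-2}$;
- any other maximal block gives its line the weight $\langle\kappa\rangle^{-5/2}$;
- a marked vertex has the weight $\max_j\langle\kappa_j\rangle^{-2}$, together with an extra factor $\min(1,|\kappa_1\times\kappa_2|^{-1})$.

By (11), (12) and (14), a line is bounded by $CD^{-1+\delta}|\kappa|^{-\delta}$ times its weights. To see this when non-planar blocks are present, keep the propagator at one end of the chain. Each non-planar block is followed by a further propagator, and $G\le\kappa^2/b$ cancels the singularity in (14) up to a power $|\kappa|^{-\delta}$. The value of $l$ at the other end is then translated according to a probability measure that depends only on $\kappa$. All estimates below are uniform in these translations. This is the only use of $b>0$, and it is unnecessary if $\kappa$ stays away from zero on such lines.

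To bound the reduced diagram we adapt the standard multiscale organization of power counting [20]. Choose one external line as a root. Divide the integration domain according to a spanning tree $T$ of the internal lines that is maximal for the numbers $D_e$. Divide it further according to integers $j_c\ge0$ with $4^{j_c}\le D_c<4^{j_c+1}$, for the *chords* $c\notin T$.

The free variables are the momenta of the chords and of the external lines other than the root, and the Jacobian is one. Each chord momentum flows around its fundamental cycle. For an internal line $e$, let $j_e$ be the largest $j_c$ whose cycle contains $e$, or zero if there is none. Maximality of $T$ gives $D_e\ge4^{j_e}$.

Consider a vertex $v$ whose three lines are internal and contain no non-planar block. Let $j_v$ be the largest of their scales, and define

$$
w_v=\min\big(1,\;2^{j_v}/|\kappa_1\times\kappa_2|\big).
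$$

Assign one factor $(4^{j_e}/D_e)^{1/2}\le1$ to each end of each line. By (8), the three factors at $v$ have product at most $Cw_v$. Hence

$$
\prod_eD_e^{-1}\le C\prod_e4^{-j_e}\prod_vw_v .
$$

Let $Y\le1$ be the product of all weights, extra factors, damping factors and $w_v$. Let $W$ be the product of the factors $|\kappa_e|^{-\delta}$ for lines and $|\kappa_1\times\kappa_2|^{-\delta}$ for marked vertices; the latter control the logarithm in (15). A Schwartz test function is bounded by $C\langle\kappa\rangle^{-4}\langle l\rangle^{-4}$ in each free external momentum, and each chord has $l$-volume at most $C2^{3j_c}$. The sector $(T,j)$ therefore contributes at most

$$
C\prod_c2^{6j_c}\prod_e4^{-(1-\delta)j_e}\;\mathbb E\big[Y^{1-\delta}W\big].\tag{17}
$$

In the expectation $\mathbb E$ the free $\kappa$'s are independent. A chord variable is Gaussian with variance $4^{j_c}$ per component. An external variable has density proportional to $\langle\kappa\rangle^{-4}$ and is given scale zero.

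A free variable $\mathsf x$ of scale $j$ has density at most $C2^{-3j}$, and its two-dimensional marginals have density at most $C2^{-2j}$. Uniformly in fixed vectors $z$ and $z'$, this gives

$$
\mathbb E\,|\mathsf x+z|^{-t}\le C2^{-jt}\quad(0<t<3),\qquad\mathbb E\,|z'\times(\mathsf x+z)|^{-t}\le C\,(2^j|z'|)^{-t}\quad(0<t<2).\tag{18}
$$

As there are no tadpoles, some free variable flows through every line. At any vertex, take a variable $\mathsf x$ that flows through two of the lines and a variable $\mathsf x'$ that flows through the third. Then

$$
\kappa_1\times\kappa_2=\pm(\mathsf x+z)\times(\mathsf x'+z'),\tag{19}
$$

with $z,z'$ depending only on the other variables. By (18) and Hölder's inequality, any fixed moment of $W$ is bounded uniformly in $j$ once $\delta$ is small enough.

For $i\ge1$, call the connected components of the set of lines with $j_e\ge i$ the *clusters* at level $i$. A cluster $H$ is a union of fundamental cycles, so it is one-particle irreducible and its loop number $L(H)$ equals its number of chords. Any two clusters are nested or have no vertex in common. If $H$ has $I$ lines and $N(H)\geq 2$ legs, trivalence gives $6L-2I=6-2N(H)$. Thus

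$$
P:=\prod_c2^{6j_c}\prod_e4^{-j_e}=\prod_{i\ge1}\ \prod_{H\text{ at level }i}2^{6-2N(H)} .\tag{20}
$$

This is the power counting of ordinary $\varphi^3$ theory. It remains to show that $Y$ compensates the clusters with two or three legs.

Let $h=h(H)$ be the smallest scale in $H$, and let $\mathbb E_H$ average over the chords of $H$ only. Call a vertex with three lines in $H$ a *branch vertex*; there are $2L(H)-2$ of them. At a branch vertex we can choose $\mathsf x$ and $\mathsf x'$ in (19) to be chords of $H$, with $\mathsf x$ of scale $j_v$. For lines $e$ and branch vertices $v$ of $H$, (18) then gives

$$
\mathbb E_H|\kappa_e|^{-t}\le C2^{-ht}\quad(t<3),\qquad\mathbb E_H\,w_v^{\,t}\le C2^{-ht}\quad(t<2).\tag{21}
$$

By Hölder's inequality these gains multiply, provided that one third of the total exponent of the first kind plus one half of the total exponent of the second kind is less than one.

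Let $H$ be a cluster with two legs, carrying momentum $\pm\kappa_H$, and let $Y_H$ be the part of $Y$ attached to its lines, vertices and triangles. We claim that for $0<\tau\le\frac12$,

$$
\mathbb E_H\,Y_H\le C\,\big(1+|\kappa_H|^{-\tau}\big)\,2^{-(2+\tau/5)h}.\tag{22}
$$

There are five cases. We use throughout that each factor of $Y_H$ is at most one, so it may be dropped or raised to a power less than one.

(i) *$H$ has a weight with exponent $5/2$, or at least two weights.* We retain $|\kappa_e|^{-5/2}$ or $|\kappa_e|^{-5/4}|\kappa_{e'}|^{-5/4}$, and (21) gives $C2^{-5h/2}$. In the remaining cases $H$ contains no non-planar block, so $w_v$ is defined at all its branch vertices.

(ii) *$H$ has one weight, with exponent $2$, and $L\ge2$.* We retain $|\kappa_e|^{-2}w_v^{1/2}$. Since $\frac23+\frac14<1$, this gives $C2^{-5h/2}$.

(iii) *$H$ has one weight, with exponent $2$, and $L=1$.* The weight cannot come from a planar bubble, for then $H$ would itself be a block. It comes from a marked vertex, whose extra factor allows us to retain $|\kappa_e|^{-2}|\kappa_H\times\kappa_e|^{-\tau}$. By (18) the average is at most $C|\kappa_H|^{-\tau}2^{-(2+\tau)h}$.

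(iv) *$H$ has no weight and $L\le2$.* All bubbles have been absorbed into lines, so $H$ is a kite. It has two branch vertices $v,v'$ and carries a damping factor (16). We retain $(w_vw_{v'})^{1-2\tau/5}$. We multiply it by $|\kappa_e|^{-\tau/2}|\kappa_f|^{-\tau/2}$ if $f$ lies in $H$, and by $|\kappa_e|^{-\tau}|\kappa_H|^{-\tau}$ if $f$ is a leg of $H$. The Hölder sum is $1-\frac{2\tau}5+\frac\tau3<1$, and the total gain exponent is $2+\frac\tau5$.

(v) *$H$ has no weight and $L\ge3$.* Write the chord variables of $H$ as $2^{j_c}\xi_c$, with $\xi_c$ standard Gaussians. Each $\kappa_e$ in $H$ has the form $\sum_c(f_e)_c\,\xi_c+{\rm const}$ for a vector $f_e\in\mathbb R^L$. At a branch vertex $v$ these vectors span a plane $\Pi_v$.

For an orthonormal basis $n_1,n_2$ of $\Pi_v$ we have $|\kappa_1\times\kappa_2|=\|f_1\wedge f_2\|\,Q_v$. Here $Q_v=|\eta_1\times\eta_2|$ and $\eta_i=\sum_c(n_i)_c\,\xi_c+{\rm const}$. By (19), one component of $f_1\wedge f_2$ has modulus at least $2^{j_v+h}$. Therefore $w_v\le2^{-h}/Q_v$.

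Fix a branch vertex $v_0$. The squared projections of the $L\ge3$ coordinate unit vectors onto $\Pi_{v_0}$ sum to $2$. So one of them, belonging to a chord $c$, has squared distance at least $\frac13$ from $\Pi_{v_0}$. Follow the line $c$ in both directions through $H$ to the first branch vertices $v_1$ and $v_2$. These are distinct because $H$ is one-particle irreducible. Both of their planes contain the chosen unit vector, so both differ from $v_0$. Now

$$
w_{v_0}w_{v_1}w_{v_2}\le\tfrac12\,w_{v_0}^{4/5}\big(w_{v_1}^{8/5}+w_{v_2}^{8/5}\big)\le2^{-12h/5}\,Q_{v_0}^{-4/5}\big(Q_{v_1}^{-8/5}+Q_{v_2}^{-8/5}\big).
$$

For $v=v_1$ or $v_2$, choose $n_1,n_2$ to diagonalize the squared distance from $\Pi_{v_0}$, with $n_1$ having the larger eigenvalue. The component of $n_1$ normal to $\Pi_{v_0}$ has squared length at least $\frac13$ and is also orthogonal to $n_2$. The Gaussian variable in that direction thus enters $\eta_1$, but neither $\eta_2$ nor $Q_{v_0}$. Averaging over it first and using (18) gives

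$$
\mathbb E_H\big[Q_{v_0}^{-4/5}Q_v^{-8/5}\big]\le C\,\mathbb E_H\big[Q_{v_0}^{-4/5}|\eta_2|^{-8/5}\big]\le C ,
$$

where the last step holds because $\frac25+\frac8{15}<1$. The gain exponent is $\frac{12}5$, and (22) is proved.

The two-legged clusters that are minimal under inclusion are disjoint. The chords of one do not flow through the lines or legs of another, so (22) applies to all of them simultaneously. Choose $\tau$ so that $\tau$ times the number of vertices is less than $3$. The remaining average of $\prod_H(1+|\kappa_H|^{-\tau})$ is then bounded, by (18). Let $\varepsilon=\tau/5$, and let $K$ be the sum of $h(H)$ over the minimal two-legged clusters. We obtain

$$
\mathbb E\,Y\le C\,2^{-(2+\varepsilon)K}.\tag{23}
$$

A cluster $H$ with three legs either has a weight, or has a branch vertex at which $w_v$ is defined, or is a triangle with a damping factor. We retain $|\kappa_e|^{-2}$, $w_v$ or $|\kappa_e|^{-1/2}|\kappa_f|^{-1/2}$ respectively. Then (18) and (21) give

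$$
\mathbb E\,Y\le C\,2^{-h(H)/2}.\tag{24}
$$

We can now sum over the scales. Let $J=\max_cj_c$, and fix a chord of scale $J$. Let $J_0$ be the highest level at which the cluster containing this chord has at most three legs, with $J_0=0$ if there is no such level.

Each two-legged cluster at level $i$ contains a minimal one with $h\ge i$, and distinct clusters at the same level contain distinct minimal ones. Two-legged clusters therefore occur at most $K$ times in (20). Each level with $J_0<i\le J$ contains a cluster with at least four legs. Hence

$$
P\le2^{2K-2(J-J_0)} .
$$

Moreover $\mathbb E\,Y\le C2^{-\varepsilon J_0}$. This follows from (24) if the cluster at level $J_0$ has three legs, and from (23) and $K\ge J_0$ if it has two. Take the geometric mean of this bound and (23), giving the latter the exponent $2/(2+\varepsilon)$. The result is

$$
P\;\mathbb E\,Y\le C\,2^{-\varepsilon'J},\qquad\varepsilon'=\frac{\varepsilon^2}{2+\varepsilon}.\tag{25}
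$$

For $\delta\le\vartheta<1$, Hölder's inequality gives $\mathbb E[Y^{1-\delta}W]\le(\mathbb E\,Y)^{1-\vartheta}(\mathbb E\,W^{1/\vartheta})^\vartheta$. So (17) is at most $C\,2^{C'\vartheta J}(P\,\mathbb E\,Y)^{1-\vartheta}$, with $C'$ depending only on the diagram, provided that $\delta$ is small compared with $\vartheta$. Choosing first $\vartheta$ and then $\delta$, we bound each sector by $C2^{-\varepsilon'J/2}$. The number of sectors with a given $J$ grows polynomially, so their sum converges.

All the manipulations above are legitimate at finite $\Lambda$, where the propagators have Gaussian decay. The functions $\Sigma_r$, $\Xi_r$, $F$ and the $y$-integrals of the non-planar blocks converge almost everywhere as $\Lambda\to\infty$, by dominated convergence in the integrals used to estimate them. We have bounded the remaining integrand by an integrable function independent of $\Lambda$. One more application of dominated convergence proves the main result.

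The non-locality of (10) in $x$ cannot be avoided. By (9), the coefficient of $l_\parallel^2$ in the planar bubble diverges as

$$
-\pi^3\log\Lambda^2\int_0^1d\alpha\;\frac{\alpha(1-\alpha)}{1+\alpha(1-\alpha)\,a^2\kappa^2}.
$$

The integral is positive and tends to zero at large $\kappa$, so it is not a polynomial. Neither the non-planar bubble nor $\Sigma-\Sigma_0$ can cancel it, as both are finite for $\kappa\ne0$. Thus no differential operator can serve as the counterterm, even at one loop and even for the unmodified action of [6]. If $\kappa$ is viewed as labelling a family of fields on $p$-space, then (10) is an ordinary mass and wave-function renormalization of each member.

We end with the limits of the result. It is Euclidean and holds order by order in $g$, and its bounds are not uniform as $R\to0$. The planar rule (4) holds for every $n$ and $d$, but the finiteness theorem is special to $n=d=3$. In the quartic theory, a chain of $L$ planar bubbles contains the factor $\Sigma(k)^L$, with no associator phase, so four-point divergences occur at every order. It remains open whether the infrared term can be replaced by a resummation of non-planar bubbles, and whether the finiteness found here survives a reduction from phase space to the configuration space $M$.
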